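\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}{\mathbb{P}}

\title{Short Proofs of the Occurrence Threshold and the Exponential Separations for Moser--Tardos and WalkSAT on 3-CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, He, and Jiang proved that the Moser--Tardos algorithm and WalkSAT take linear expected time on 3-CNF formulas with at most two occurrences per variable, that both can take $2^{\Theta(\sqrt m)}$ expected steps on $m$ clauses with three occurrences per variable, and that each can be exponentially slower than the other. We give short, self-contained proofs of all these results.

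The linear bound for WalkSAT follows from counting directed walks, and it improves from $4m$ to $3m$. The lower bounds at three occurrences follow from one exponential-moment estimate that covers both algorithms. Both separations follow from a seven-row table for a single chain of implications. In each separation the faster algorithm takes linear time, which improves the earlier $O(m^4)$ bound for WalkSAT.
\end{abstract}

\section{Introduction}

The Moser--Tardos (MT) algorithm~\cite{MT10} and the random-walk version of WalkSAT~\cite{Pap91,Sch99} search for a satisfying assignment by repairing one unsatisfied clause at a time. MT redraws every variable of the clause, and WalkSAT flips one of them at random.

How far such repairs can spread depends on $\Delta(F)$, the largest number of occurrences of a variable in the formula $F$. Throughout, a 3-CNF clause has three distinct variables. Tovey~\cite{Tov84} showed that $\Delta(F)\le3$ guarantees satisfiability and that the decision problem is NP-complete for $\Delta(F)\le4$. Gao, He, and Jiang~\cite{GHJ26} recently showed that both algorithms lose their polynomial guarantee already between two and three occurrences. They also separated the algorithms exponentially in both directions.

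Their proofs use a different set of tools for each result. At two occurrences, the WalkSAT bound needs a coupling, a classification of components, and a case analysis of how components merge. At three occurrences, the lower bound uses a product of nonlinear potentials, treated separately for each algorithm. One separation combines an earlier theorem on Tseitin formulas, duality with a voter model, and survival of a contact process on random cubic graphs. The other uses Ramanujan graphs. We show that none of these tools is needed.

\subsection{Our results}

Let $T_{\MT}$ and $T_{\WS}$ count the updates made by the two algorithms. By default, the initial assignment is uniform and each step selects a uniformly random unsatisfied clause. The following statements imply Theorems 1.1--1.4 of~\cite{GHJ26}, in the same order.

\begin{theorem}\label{thm:two}
If a 3-CNF formula $F$ has $m$ clauses and $\Delta(F)\le2$, then
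\[
 \E{T_{\MT}}\le m/2,\qquad \E{T_{\WS}}\le 3m.
\]
Both bounds allow any adaptive selection rule, and the second allows any initial assignment.
\end{theorem}

\begin{theorem}\label{thm:three}
There are satisfiable 3-CNF formulas $\{F_L\}_{L\ge40}$ with $m=\Theta(L^2)$ clauses and $\Delta(F_L)\le3$ such that, for $\mathcal A\in\{\MT,\WS\}$,
\[
 2^{\sqrt m/32}\le\E{T_{\mathcal A}}\le2^{3\sqrt m}.
\]
Both bounds allow any adaptive selection rule, and the upper bound allows any initial assignment.
\end{theorem}

\begin{theorem}\label{thm:mtslow}
For every sufficiently large $m$, some satisfiable 3-CNF formula with exactly $m$ clauses and $\Delta\le18$ has
\[
 \E{T_{\WS}}=O(m),\qquad \E{T_{\MT}}=2^{\Omega(m)}.
\]
\end{theorem}

\begin{theorem}\label{thm:wsslow}
For every sufficiently large $m$, some satisfiable 3-CNF formula with exactly $m$ clauses and $\Delta\le18$ has
\[
 \E{T_{\MT}}=O(m),\qquad \E{T_{\WS}}=2^{\Omega(m)}.
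\]
\end{theorem}

The WalkSAT bounds in Theorems~\ref{thm:two} and~\ref{thm:mtslow} were $4m$ and $O(m^4)$ in~\cite{GHJ26}. The separating formulas there have $\Delta=8$ and $\Delta=1740$, respectively. Remark~\ref{rem:eight} recovers the value $8$ with an $O(m^2)$ bound for WalkSAT.

\subsection{Technique overview}

With two occurrences per variable, an assignment orients a graph on the clauses, as in sink popping~\cite{CPP02}. Gao, He, and Jiang weight the vertices of certain trees in this graph by $2^{-\text{distance}}$. We keep the weight but sum it over \emph{all} directed walks that end at unsatisfied clauses. Kraft's inequality then bounds whatever a flip can create, so the components never have to be examined. For MT we claim no new idea. We write out the witness-tree argument of~\cite{MT10} with Pegden's refinement~\cite{Peg14}, which~\cite{GHJ26} invokes as a theorem.

With three occurrences, we use the formula of~\cite{GHJ26} with minor changes. Its rows are ternary implication chains, whose hardness for random walks was studied by Wei and Selman~\cite{WS02}. Every satisfying assignment makes one of $O(L)$ affine forms nonnegative. One type of form is adapted from the branch potential of~\cite{GHJ26}. Our change is to let the coefficients grow geometrically and then stay constant. The growth makes the few harmful clauses negligible, and the constant part makes the initial value concentrated. An exponential-moment bound in the manner of Hajek~\cite{Haj82} then suffices. The upper bound uses autarkies~\cite{MS85}, as in~\cite{GHJ26}, but needs no potential.

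For the separations, we build a chain along which MT tends to spread ones and WalkSAT tends to spread zeros. A clause at one end decides which of the two constant assignments is the solution, and hence which algorithm is fast. Two-variable blocks with tuned clause multiplicities appear in~\cite[Section~6]{GHJ26}, and the effect of redundant clauses on a random walk is a theme of~\cite{WS02}. The new point is that one block gives opposite biases on a path.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:two} and~\ref{sec:three} prove Theorems~\ref{thm:two} and~\ref{thm:three}. Section~\ref{sec:sep} proves both separations, and Section~\ref{sec:concl} concludes.

\section{Preliminary}\label{sec:prelim}

\subsection{The two algorithms}

Write $X_t$ for the assignment after $t$ steps. While some clause is unsatisfied, a selection rule picks one. An adaptive rule may use the whole past, but no future randomness. WalkSAT flips one of the three variables of the selected clause, chosen uniformly. MT replaces all three by fresh fair bits, which amounts to flipping each independently with probability $1/2$. Let $T$ be the first time at which all clauses are satisfied, and put $X_t=X_T$ for $t>T$.

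\subsection{A drift lemma}

The \emph{drift} of a real function $Z$ of the assignment is the expectation of $Z(X_{t+1})-Z(X_t)$ given the past, at a time $t<T$. The following facts are standard.

\begin{lemma}\label{lem:drift}
Let $c>0$.
\begin{enumerate}
\item[(a)] If the drift of $Z$ is always at most $-c$, then $\E T\le(\max Z-\min Z)/c$.
\item[(b)] If the drift of $Z$ is always at most $c$, and $Z=z$ at every satisfying assignment, then $\E T\ge(z-\E{Z(X_0)})/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A drift of at most $d$ gives $\E{Z(X_t)-Z(X_0)}\le d\,\E{\min(t,T)}$. Let $t\to\infty$. In (b) we may assume that $\E T<\infty$, and then $\E{Z(X_t)}\to z$ because $Z$ is bounded.
\end{proof}

\section{Two occurrences per variable}\label{sec:two}

Assume $\Delta(F)\le2$. The two propositions of this section make up Theorem~\ref{thm:two}.

\subsection{Moser--Tardos via witness trees}

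\begin{proposition}
From a uniform initial assignment and under any selection rule, MT resamples each clause at most $1/2$ times in expectation.
\end{proposition}

\begin{proof}
For each variable, draw in advance the list of fair bits that will be its successive values. Associate with each step a tree whose nodes are steps, labelled by their clauses. The given step is the root. Scan the earlier steps backwards. If a step shares a variable with a node already present, make it a child of a deepest such node.

When two nodes share a variable, the earlier one is strictly deeper. So if a node contains $x$, the resamplings of $x$ before it are exactly the deeper nodes containing $x$. The labelled tree therefore determines which three list entries falsified the clause at each node, and different nodes use different entries. Hence a given tree $\tau$ with $|\tau|$ nodes arises with probability at most $8^{-|\tau|}$. It arises at most once in a run, since the $r$th resampling of $C$ yields a tree with $r$ nodes labelled $C$.

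Siblings share no variable. Thus a node labelled $C$ either has a single child labelled $C$, or has children with distinct labels among the at most three other clauses that meet $C$. Sum $8^{-|\tau|}$ over the trees with this property that have a given root label and at most $h$ levels, and let $f_h$ be the maximum over root labels. Then
\[
 f_0=0,\qquad f_{h+1}\le\tfrac18\bigl(f_h+(1+f_h)^3\bigr).
\]
The right side equals $31/64$ at $f_h=1/2$, so $f_h\le1/2$ for all $h$.
\end{proof}

\subsection{WalkSAT via directed walks}

\begin{proposition}
From any initial assignment and under any selection rule, $\E{T_{\WS}}\le3m$.
\end{proposition}

\begin{proof}
Given an assignment, form a directed multigraph on the clauses. Each variable whose literal is true in $C$ and false in $D$ contributes an arc $C\to D$. A \emph{route} is a directed walk that ends at an unsatisfied clause. It may repeat vertices, and it may have length zero. A route of length $k$ has weight $2^{-k}$. Let $\Phi$ be the total weight of all routes.

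An unsatisfied clause has no outgoing arc, and a clause with an incoming arc has at most two outgoing arcs. Induction on a bound for the length therefore gives Kraft's inequality:
\begin{equation}\label{eq:kraft}
 \text{the routes starting at a clause of out-degree at most two have total weight at most }1.
\end{equation}
For a clause of out-degree three the total is then at most $3/2$. Hence $0\le\Phi\le3m/2$.

Suppose that the unsatisfied clause $R$ is selected. For $i=1,2,3$, let $a_i$ be the weight of the routes whose last arc comes from the $i$th variable of $R$. The routes ending at $R$ have total weight $W=1+a_1+a_2+a_3$. We claim that flipping the $i$th variable gives a new potential
\begin{equation}\label{eq:flip}
 \Phi'\le(\Phi-W)+2a_i+\tfrac12(W-a_i).
\end{equation}
If that variable has no arc, it occurs once, or twice with the same sign. Then the graph is unchanged and no clause becomes unsatisfied, so $\Phi'\le\Phi-W$.

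Otherwise the flip reverses an arc $D\to R$, and only $D$ can become unsatisfied. There are three kinds of routes after the flip.
\begin{enumerate}
\item A route that avoids $R$ and does not end at $D$ is an old route not ending at $R$. These weigh at most $\Phi-W$.
\item A route that avoids $R$ and ends at $D$ becomes, on appending $D\to R$, an old route counted in $a_i$. These weigh at most $2a_i$.
\item A route that visits $R$ begins with an old route to $R$ not counted in $a_i$. It continues along $R\to D$, the only arc leaving $R$, and finishes with a new route from $D$. By~\eqref{eq:kraft}, these weigh at most $(W-a_i)/2$.
\end{enumerate}
This proves~\eqref{eq:flip}, which says that $\Phi'-\Phi\le(3a_i-W)/2$. Averaging over $i$ bounds the drift by $(a_1+a_2+a_3-W)/2=-1/2$. Lemma~\ref{lem:drift}(a) finishes the proof.
\end{proof}

\section{A Hard Family with Three Occurrences per Variable}\label{sec:three}

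In this section the selection rule is arbitrary, and $T$ refers to either algorithm.

\subsection{The formula}

Let $L\ge2000$. Take three disjoint arrays of variables $(x_{i,k})$, each with $L$ rows and $2L$ columns. Each array carries the clauses
\begin{align*}
 A_i&=(\neg x_{i,1}\vee x_{i,2}\vee x_{i+1,1}), &&1\le i<L,\\
 B_{i,k}&=(\neg x_{i,k-2}\vee\neg x_{i,k-1}\vee x_{i,k}), &&1\le i\le L,\quad 3\le k\le2L.
\end{align*}
A root clause $R$ is the disjunction of the three corner variables $x_{1,1}$. The resulting formula has $m=6L^2-3L-2$ clauses, and each variable occurs at most three times. To satisfy it, set the first column of one array to $1$ and all other variables to $0$.

\subsection{The lower bound for both algorithms}

\begin{proposition}\label{prop:lower}
From a uniform initial assignment,
\[
 \Prob\bigl(T\le(9/8)^{L/2-2}\bigr)\le(3L+3)\,e^{1-L/162}.
\]
\end{proposition}

\begin{proof}
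Put $u_k=\min\{1,(9/8)^{k-L/2}\}$, so that $u_k\le u_{k+1}\le\frac98u_k$. In each array define
\[
 Z_i^{\rm row}=\sum_{k=1}^{2L}u_k(x_{i,k}-1)\quad(1\le i\le L),
 \qquad
 Z^{\rm col}=\sum_{i=1}^{L}u_i\bigl(x_{i,1}-1-\tfrac14x_{i,2}+\tfrac12x_{i,3}\bigr).
\]
Every satisfying assignment makes one of these $3L+3$ forms nonnegative. Indeed, some array has $x_{1,1}=1$. If its first column is all ones, then $B_{i,3}$ gives $x_{i,3}\ge x_{i,2}$ for all $i$, so $Z^{\rm col}\ge0$. Otherwise $x_{i,1}=1$ and $x_{i+1,1}=0$ for some $i$. Then $A_i$ forces $x_{i,2}=1$, the clauses $B_{i,k}$ force the whole row to be ones, and $Z_i^{\rm row}=0$.

Fix one form $Z$, and let $\theta=1/27$. We bound $\E{e^{\theta Z(X_t)}}$.

\emph{One step.} For an unsatisfied clause, let $d_1,d_2,d_3$ be the changes in $Z$ caused by flipping each of its variables alone, and let $M=\max_j|d_j|\le1$. The only clauses for which $M$ can exceed $u_2$ are these:
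\begin{center}
\begin{tabular}{llll}
\toprule
Form & Clause & $(d_1,d_2,d_3)$ & $d_1+d_2+d_3$\\
\midrule
$Z_i^{\rm row}$ & $B_{i,k}$ & $(-u_{k-2},\,-u_{k-1},\,u_k)$ & $\le-u_k/2$\\
$Z^{\rm col}$ & $A_i$ & $(-u_i,\,-u_i/4,\,u_{i+1})$ & $\le-u_{i+1}/9$\\
$Z^{\rm col}$ & $B_{i,3}$ & $(-u_i,\,u_i/4,\,u_i/2)$ & $-u_i/4$\\
$Z^{\rm col}$ & $B_{i,4}$ & $(u_i/4,\,-u_i/2,\,0)$ & $-u_i/4$\\
$Z^{\rm col}$ & $B_{i,5}$ & $(-u_i/2,\,0,\,0)$ & $-u_i/2$\\
\bottomrule
\end{tabular}
\end{center}
In each case $d_1+d_2+d_3\le-M/9$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
 s:=\sum_{j=1}^3(e^{\theta d_j}-1)\le-\theta M/9+3\theta^2M^2\le0.
\]
Updating such a clause multiplies $e^{\theta Z}$ in expectation by $1+s/3\le1$ under WalkSAT. Under MT the factor is
\[
 \prod_{j=1}^3\Bigl(1+\frac{e^{\theta d_j}-1}2\Bigr)\le e^{s/2}\le1.
\]
Updating any other clause changes $\theta Z$ by at most $3\theta u_2\le u_2$. Therefore
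\begin{equation}\label{eq:growth}
 \E{e^{\theta Z(X_t)}}\le e^{u_2t}\,\E{e^{\theta Z(X_0)}}.
\end{equation}

\emph{The initial value.} Let $U=\sum_{k\le2L}u_k$ for a row form and $U=\sum_{i\le L}u_i$ for a column form. In both cases $U\ge L/2$, the mean of $Z(X_0)$ is at most $-3U/8$, and the squared coefficients of the variables sum to at most $2U$. Independence and $\cosh y\le e^{y^2/2}$ give
\begin{equation}\label{eq:initial}
 \E{e^{\theta Z(X_0)}}\le e^{-3\theta U/8+\theta^2U/4}\le e^{-\theta U/3}\le e^{-L/162}.
\end{equation}

Take $t=\lfloor1/u_2\rfloor$, where $1/u_2=(9/8)^{L/2-2}$. By~\eqref{eq:growth}, \eqref{eq:initial}, and Markov's inequality, $\Prob(Z(X_t)\ge0)\le e^{1-L/162}$. If $T\le t$, then $X_t$ is satisfying, so a union bound over the forms completes the proof.
\end{proof}

\subsection{The matching upper bound}

\begin{proposition}\label{prop:upper}
From any initial assignment, $\E T\le(3L+3)\cdot2L\cdot8^{2L}$.
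\end{proposition}

\begin{proof}
An \emph{autarky} is a partial assignment that satisfies every clause it touches, that is, every clause containing an assigned variable. Let $\alpha$ be an autarky on at most $s$ variables. Call a step \emph{relevant} if it selects a clause touched by $\alpha$. Other steps leave the variables of $\alpha$ unchanged.

The clause selected in a relevant step contains a variable on which the current assignment disagrees with $\alpha$. With probability at least $1/8$, the step flips that variable and no other. If this happens in consecutive relevant steps, then after at most $s$ of them the assignment agrees with $\alpha$, and no later step is relevant. So from any point of the run, more than $s$ further relevant steps occur with probability at most $1-8^{-s}$. The expected number of relevant steps is thus at most $s\,8^s$.

In one array, set the first column to $1$ and the second to $0$. This is an autarky, and it touches $R$ and all the clauses $A_i$ of that array. In one row, set $x_{i,k}=1$ for all $k\ge3$. This is an autarky touching all the clauses $B_{i,k}$ of that row. These $3L+3$ autarkies have size at most $2L$, and every step is relevant to one of them.
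\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $L\ge2000$, the probability in Proposition~\ref{prop:lower} is below $1/2$. Using $(9/8)^6>2$ and $7L/3\le\sqrt m\le\sqrt6\,L$, we obtain
\[
 2^{\sqrt m/32}\le2^{L/13}\le\tfrac12(9/8)^{L/2-2}\le\E T\le(3L+3)\cdot2L\cdot2^{6L}\le2^{7L}\le2^{3\sqrt m}.
\]
To index the family from $40$, let $F_L$ be the formula with parameter $L+1960$.
\end{proof}

\section{One Chain for Both Exponential Separations}\label{sec:sep}

We now use the uniform selection rule.

\subsection{The chain}

It is convenient to allow short clauses. A clause with $r<3$ literals stands for the $2^{3-r}$ clauses obtained by appending every sign pattern on $3-r$ fresh variables. Exactly one of these is unsatisfied when the short clause is, and none is otherwise. We may therefore treat the group as a single clause and ignore the fresh variables. When it is selected, WalkSAT flips each of its $r$ variables with probability $1/3$, these events being disjoint, and MT resamples all $r$ variables.

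Take sites $i=1,\dots,n$. Site $i$ has variables $x_i,b_i$ and the clauses
\[
 (\neg b_i),\qquad(\neg x_i\vee\neg b_i),\qquad\text{five copies of }(x_i\vee\neg b_i).
\]
Define the \emph{links}
\[
 K_0=(x_1),\qquad K_i=(\neg x_i\vee b_i\vee x_{i+1})\quad(1\le i<n),\qquad K_n=(\neg x_n\vee b_n).
\]
The formula $F_n^+$ consists of the site clauses and $K_0,\dots,K_{n-1}$. The formula $F_n^-$ consists of the site clauses and $K_1,\dots,K_n$. Both force every $b_i=0$. Hence the only solution of $F_n^+$ has every $x_i=1$, and the only solution of $F_n^-$ has every $x_i=0$. Written out as 3-CNF formulas, they have $17n+3$ and $17n+1$ clauses, and both have $\Delta\le18$.

\subsection{The potentials and their local changes}

Let $\ell_i=1$ if $K_i$ is present and unsatisfied, and $\ell_i=0$ otherwise. The number $N$ of unsatisfied clauses obeys
\begin{equation}\label{eq:N}
 N\le6\Bigl(\sum_{i=0}^n\ell_i+\sum_{i=1}^nb_i\Bigr).
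\end{equation}
For a function $Z$, let $G_{\mathcal A}Z$ be the sum, over the unsatisfied clauses, of the expected change in $Z$ when algorithm $\mathcal A$ updates that clause. The drift of $Z$ is $G_{\mathcal A}Z/N$. Define two functions of the state of site $i$:
\[
\begin{array}{c|cccc}
 (x_i,b_i)&00&10&01&11\\\hline
 \varphi_i&0&15&6&10\\
 \psi_i&0&7&3&6
\end{array}
\]

\begin{lemma}\label{lem:site}
For every assignment and every site $i$,
\begin{align}
 4G_{\MT}\varphi_i&\ge30\ell_{i-1}-29\ell_i+b_i,\label{eq:mt}\\
 3G_{\WS}\psi_i&\le7\ell_{i-1}-8\ell_i-b_i.\label{eq:ws}
\end{align}
\end{lemma}

\begin{proof}
The table lists the unsatisfied clauses that meet site $i$ in each state. Its last two columns give four times the expected change in $\varphi_i$ under MT and three times the expected change in $\psi_i$ under WalkSAT.
\begin{center}
\begin{tabular}{clcrr}
\toprule
State & Clause & Number & MT & WalkSAT\\
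\midrule
$00$ & $K_{i-1}$ & $\ell_{i-1}$ & $30$ & $7$\\
\midrule
$10$ & $K_i$ & $\ell_i$ & $-29$ & $-8$\\
\midrule
$01$ & $K_{i-1}$ & $\ell_{i-1}$ & $8$ & $3$\\
 & $(\neg b_i)$ & $1$ & $-12$ & $-3$\\
 & $(x_i\vee\neg b_i)$ & $5$ & $7$ & $0$\\
\midrule
$11$ & $(\neg b_i)$ & $1$ & $10$ & $1$\\
 & $(\neg x_i\vee\neg b_i)$ & $1$ & $-9$ & $-2$\\
\bottomrule
\end{tabular}
\end{center}
The WalkSAT entry is the sum of the single-flip changes in $\psi_i$. The MT entry is $31-4\varphi_i$ if the clause contains both site variables, and otherwise it is twice the single-flip change in $\varphi_i$.

Note that $\ell_i=0$ outside state $10$, and that $\ell_{i-1}=0$ when $x_i=1$. In states $00$, $10$, and $11$, both inequalities are equalities. In state $01$ they read $23+8\ell_{i-1}\ge30\ell_{i-1}+1$ and $3\ell_{i-1}-3\le7\ell_{i-1}-1$, which hold for $\ell_{i-1}\in\{0,1\}$.
\end{proof}

\subsection{The expected times}

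\begin{proposition}\label{prop:chain}
The expected running times satisfy
\begin{align*}
 \text{on }F_n^+:&\qquad\E{T_{\MT}}\le360n, &\E{T_{\WS}}&\ge(8/7)^n,\\
 \text{on }F_n^-:&\qquad\E{T_{\WS}}\le126n, &\E{T_{\MT}}&\ge(30/29)^n.
\end{align*}
\end{proposition}

\begin{proof}
On $F_n^+$ we have $\ell_n=0$. Summing~\eqref{eq:mt} and using~\eqref{eq:N} gives $4G_{\MT}\sum_i\varphi_i\ge N/6$. Thus $-\sum_i\varphi_i$ has drift at most $-1/24$ and range $15n$, and Lemma~\ref{lem:drift}(a) gives the MT bound.

For WalkSAT, take $Z=\sum_i(8/7)^i\psi_i$. Then~\eqref{eq:ws} telescopes to $3G_{\WS}Z\le8\ell_0$, so the drift is at most $8/3$. Each $\psi_i$ has initial mean $4$ and final value $7$. Lemma~\ref{lem:drift}(b) gives $\E{T_{\WS}}\ge\frac98\sum_i(8/7)^i\ge(8/7)^n$.

On $F_n^-$ we have $\ell_0=0$. Summing~\eqref{eq:ws} gives $3G_{\WS}\sum_i\psi_i\le-N/6$. Thus $\sum_i\psi_i$ has drift at most $-1/18$ and range $7n$, which gives the WalkSAT bound.

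For MT, take $Z=-\sum_i(30/29)^{n-i}\varphi_i$. Then~\eqref{eq:mt} telescopes to $4G_{\MT}Z\le29\ell_n$, so the drift is at most $29/4$. Each $\varphi_i$ has initial mean $31/4$ and final value $0$. Hence $\E{T_{\MT}}\ge\frac{31}{29}\sum_i(30/29)^{n-i}\ge(30/29)^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mtslow} and~\ref{thm:wsslow}]
Use $F_n^-$ and $F_n^+$, respectively. To reach exactly $m$ clauses, add at most $16$ clauses, each on three fresh variables. Each added clause is selected $O(1)$ times in expectation. The remaining steps form a run on the chain under the uniform rule, so Proposition~\ref{prop:chain} applies with $n=\Theta(m)$.
\end{proof}

\begin{remark}\label{rem:eight}
\normalfont
Eight occurrences suffice in Theorem~\ref{thm:mtslow} if WalkSAT is allowed quadratic time. In $F_n^-$, delete $(\neg x_i\vee\neg b_i)$ and keep one copy of $(x_i\vee\neg b_i)$. Then $\Delta=8$. With $w_i=n+1-i$ and the states ordered as before, use
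\[
 \varphi_i=(0,4,1,4),\qquad\psi_i=(0,\,2w_i,\,w_i+1,\,2w_i+1).
\]
The first six rows of the table become $8,-7,6,-2,5,0$ for MT and $2w_i,\,1-2w_i,\,w_i,\,-w_i-1,\,-1,\,-1$ for WalkSAT. Hence
\[
 4G_{\MT}\varphi_i\ge8\ell_{i-1}-7\ell_i,\qquad
 3G_{\WS}\psi_i\le2w_i\ell_{i-1}+(1-2w_i)\ell_i-b_i.
\]
The first inequality telescopes with weights $(8/7)^{n-i}$ and gives $\E{T_{\MT}}\ge(8/7)^n$. The second sums to $-\sum_i(\ell_i+b_i)$, and $\sum_i\psi_i$ has range $O(n^2)$. So $\E{T_{\WS}}=O(n^2)$.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have proved the four main theorems of~\cite{GHJ26} from witness trees, Kraft's inequality, Markov's inequality, and additive drift. The separations need no expansion: they occur on a path, and the two formulas differ only in an end clause. We have not reproved the supplementary statements that~\cite{GHJ26} makes about its particular constructions, such as the completion in which every variable occurs exactly three times.

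Our arguments leave two questions open. Can three occurrences per variable force $2^{\Omega(m)}$ expected steps? What is the smallest occurrence bound at which the two algorithms can be separated exponentially?

\end{document}
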